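\documentclass[a4paper]{amsart}
\usepackage[a4paper, total={6in, 9.5in}]{geometry}
\usepackage{mathtools, amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dset}{\mathbf{dSet}}
\newcommand{\ssp}{\mathbf{sSet}^{\Delta^\mathrm{op}}}
\newcommand{\dsp}{\mathbf{sSet}^{\Omega^\mathrm{op}}}
\newcommand{\dspcss}{\dsp_{\mathrm{CSS}}}
\newcommand{\dspop}{\dsp_{\mathrm{Op}}}
\newcommand{\sspcat}{\ssp_{\mathrm{Cat}}}
\newcommand{\spn}[1]{\mathrm{Sp}[#1]}
\newcommand{\map}{\mathrm{map}}
\newcommand{\ho}{\mathrm{ho}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}\,}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\boxc}{\mathbin{\square}}

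\title[The model structure for dendroidal Segal spaces]{A short construction of the model structure\\ for dendroidal Segal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Candeias and Guti\'errez have shown that dendroidal Segal spaces, with no completeness condition, are the fibrant objects of a model category for $\infty$-operads. We give a short proof of their theorem. It rests on the observation that, among Reedy fibrations between dendroidal Segal spaces, the intended fibrations and trivial fibrations are both detected on the dendroidal set of vertices. The model structure is then obtained from the one for complete dendroidal Segal spaces by discarding cofibrations. The argument involves no tensor products, no filtrations by inner horns and no completion functor, and it recovers the description of complete equivalences between Segal spaces as Dwyer--Kan equivalences.
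\end{abstract}

\maketitle

\section{Introduction}

Presheaves on the category $\Omega$ of trees of Moerdijk and Weiss \cite{MW} give two standard models for $\infty$-operads, both due to Cisinski and Moerdijk \cite{CM1,CM2}. Presheaves of sets lead to quasi-operads, which extend quasi-categories. Presheaves of simplicial sets lead to complete dendroidal Segal spaces, which extend the complete Segal spaces of Rezk \cite{Rezk}.

A Segal space has objects, mapping spaces and a coherent composition whether or not it is complete. Moser and Nuiten \cite{MN} showed that completeness can be dropped from the fibrancy condition if the cofibrations are restricted: there is a model structure $\sspcat$ for $\infty$-categories in which every Segal space is fibrant. Candeias and Guti\'errez extended this to operads as follows.

\begin{thm}[{\cite[Theorem~1.1]{CG}}]\label{thm:main}
The category $\dsp$ of dendroidal spaces carries a cofibrantly generated model structure $\dspop$ with the following properties.
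\begin{itemize}
\item[{\rm (i)}] A map $f\colon A\to B$ is a cofibration if and only if it is a normal monomorphism and $f_\eta$ extends to a weak equivalence $A_\eta\amalg R\to B_\eta$ for some set $R$.
\item[{\rm (ii)}] An object is fibrant if and only if it is a dendroidal Segal space.
\item[{\rm (iii)}] A map of fibrant objects is a weak equivalence if and only if it is a Dwyer--Kan equivalence.
\item[{\rm (iv)}] A map of fibrant objects is a fibration if and only if it is an isofibration.
\end{itemize}
It is Quillen equivalent to both Cisinski--Moerdijk models: the inclusion $\dset\to\dspop$ and the identity $\dspop\to\dspcss$ are left Quillen equivalences.
\end{thm}

The proof in \cite{CG} follows the plan of \cite{MN} and checks the five hypotheses of a recognition theorem from \cite{GMSV}. Two of them take most of the work. One asks for path objects, and this requires a study of how the dendroidal tensor product interacts with Segal spaces. The other asks that the intended trivial fibrations become Dwyer--Kan equivalences after fibrant replacement. For this one shows that base change along certain maps of coskeleta is left Quillen, by constructing a filtration by inner horns \cite[Proposition~4.17]{CG}. The comparison with $\dspcss$ then invokes the completion theorem \cite[Theorem~12.36]{HM}, according to which the weak equivalences of $\dspcss$ between Segal spaces are the Dwyer--Kan equivalences.

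The purpose of this paper is to give a proof that needs none of these steps. That $\dspop$ and $\dspcss$ have the same weak equivalences is a conclusion in \cite[Lemma~5.6]{CG}; we make it the definition. We then read a dendroidal space $X$ through its \emph{rows}, the dendroidal sets $X_{-,n}$. An intended trivial fibration is visibly a trivial fibration in every row. It is therefore a weak equivalence, and the model structure exists by Smith's theorem. Conversely, a map of Segal spaces which is a trivial fibration in every row is homotopically fully faithful, as one sees by reading a single bisimplicial set in its two directions (Lemma~\ref{lem:ff}). This leads to a characterization of the trivial fibrations between Segal spaces (Proposition~\ref{prop:key}), from which (ii)--(iv) follow formally.

From dendroidal homotopy theory we use the two Cisinski--Moerdijk model structures, the Quillen equivalence between them, and the equivalence of the spine and inner horn forms of the Segal condition. The proof in \cite{CG} also needs all of these, although it needs the Quillen equivalence only for the last assertion of the theorem. We use no result of \cite{CG} or \cite{MN} in proving Theorem~\ref{thm:main}, and we obtain the completion theorem as a consequence (Proposition~\ref{prop:DK}).

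The study of Segal spaces through their rows is due to Joyal and Tierney \cite{JT}, and to Cisinski and Moerdijk \cite{CM2} in the dendroidal case. Our generating cofibrations are those of \cite{MN,CG}, and our generating anodyne extensions are a variant of theirs. Other borrowed arguments are credited where they occur.

\bigskip
\noindent\textbf{Organization of the paper.} Section~2 fixes notation and states the results of Cisinski and Moerdijk that we use. Section~3 compares a dendroidal Segal space with its rows. In Section~4 we construct the model structure and prove (i)--(iv). Section~5 gives the Quillen equivalences. It also derives the further properties listed in \cite[Theorem~4.1]{CG}: left properness, the description of the slice over $\eta$, and the homotopical enrichment over $\sspcat$.

\section{Preliminaries}

This section only recalls known material, for which \cite{HM} is a general reference. Given a set of maps $\mathcal{K}$, a \emph{$\mathcal{K}$-fibration} is a map with the right lifting property against $\mathcal{K}$, and a \emph{$\mathcal{K}$-cofibration} is a map with the left lifting property against all $\mathcal{K}$-fibrations.

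\subsection{Trees and dendroidal sets}
We identify a tree $T$ with the dendroidal set it represents. We write $\eta$ for the tree without vertices, $C_k$ for the corolla with $k\geq 0$ leaves, and $[n]$ for the linear tree with edges $0,\dots,n$ and root $n$. The linear trees form a copy of $\Delta$ in $\Omega$, and $i^*$ denotes restriction to it. The boundary $\partial T$ is the union of the proper faces of $T$, and the spine $\spn{T}$ is the union of its edges and of the corollas at its vertices. Boundary and horn inclusions are denoted by
\[
\partial_T\colon \partial T\to T,\qquad \lambda^e_T\colon\Lambda^e[T]\to T,\qquad \partial_n\colon\partial\Delta[n]\to\Delta[n],\qquad \lambda^j_n\colon\Lambda^j[n]\to\Delta[n],
\]
where $e$ is always an inner edge. A monomorphism $A\to B$ of dendroidal sets is \emph{normal} if $\mathrm{Aut}(T)$ acts freely on $B_T\setminus A_T$ for all $T$, and $B$ is normal if $\emptyset\to B$ is. Any monomorphism with normal target is normal. A \emph{trivial fibration} of dendroidal sets is a map with the right lifting property against all $\partial_T$.

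\subsection{Dendroidal spaces}\label{sec:dspaces}
A dendroidal space $X$ is a presheaf on $\Omega\times\Delta$. Its \emph{$n$-th row} is the dendroidal set $X_{-,n}$. We regard dendroidal sets as discrete dendroidal spaces; this inclusion is left adjoint to $X\mapsto X_{-,0}$. For a dendroidal set $A$, let $X_A$ be the simplicial set with $(X_A)_n=\dset(A,X_{-,n})$. We write $X\cdot K$ for the tensor with a simplicial set $K$, and $\boxdot$ for the associated pushout product. For $u\colon A\to B$ in $\dset$, a map $p\colon X\to Y$ lifts against $u\boxdot v$ if and only if
\[
\langle u,p\rangle\colon X_B\longrightarrow X_A\times_{Y_A}Y_B
\]
lifts against $v$. The \emph{matching maps} of $p$ are the maps $\mu_T(p)=\langle\partial_T,p\rangle$; in particular $\mu_\eta(p)=p_\eta$. Directly from the definitions,
\begin{equation}\label{eq:rows}
p_{-,n}\text{ is a trivial fibration}\iff\text{every }\mu_T(p)\text{ is surjective on $n$-simplices.}
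\end{equation}
We will combine this with the fact that a Kan fibration which is surjective on vertices is surjective.

A map of dendroidal spaces is a normal monomorphism if all its rows are. The skeletal filtration builds such a map $A\to B$ by attaching one cell $\partial_T\boxdot\partial_n$ for each isomorphism class of nondegenerate elements of $B_{T,n}\setminus A_{T,n}$. In the \emph{Reedy model structure} \cite{BM,CM2} the cofibrations are the normal monomorphisms, and $p$ is a (trivial) fibration when every $\mu_T(p)$ is a (trivial) Kan fibration. This model structure is simplicial, so $\langle u,p\rangle$ is a Kan fibration whenever $u$ is a normal monomorphism and $p$ is a Reedy fibration.

\subsection{The Cisinski--Moerdijk model structures}
An \emph{inner fibration} of dendroidal sets is a map with the right lifting property against all $\lambda^e_T$, and $D$ is a \emph{quasi-operad} if $D\to *$ is an inner fibration. In that case $i^*D$ is a quasi-category, with homotopy category $\tau i^*D$.

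\begin{thm}[{\cite[Theorem~2.4, Proposition~2.6]{CM1}}]\label{thm:CM1}
There is a combinatorial model structure on $\dset$ with the normal monomorphisms as cofibrations and the quasi-operads as fibrant objects. A map $q$ of quasi-operads is a fibration if and only if it is an inner fibration and $\tau i^*q$ is an isofibration of categories.
\end{thm}

\begin{thm}[{\cite[Section~6]{CM2}; see also \cite[Chapter~12]{HM}}]\label{thm:CM2}
The model structure $\dspcss$ for complete dendroidal Segal spaces is a left Bousfield localization of the Reedy model structure. It is combinatorial, simplicial and left proper, and the inclusion $\dset\to\dspcss$ is a left Quillen equivalence.
\end{thm}

We speak of \emph{operadic} equivalences and fibrations in $\dset$, and of \emph{complete equivalences} in $\dspcss$. The completeness condition itself will play no role.

\section{Dendroidal Segal spaces}

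In this section we recall Dwyer--Kan equivalences and isofibrations and relate them to rows. The outcome is Proposition~\ref{prop:key}.

\begin{defn}
A \emph{(dendroidal) Segal space} is a Reedy fibrant dendroidal space $X$ for which all the maps $X_T\to X_{\spn{T}}$ are weak equivalences.
\end{defn}

\begin{rem}\label{rem:segal}
The same notion results if spines are replaced by inner horns; see \cite[Section~5]{CM2} or \cite[Proposition~6.39]{HM}. Let $p\colon X\to Y$ be a Reedy fibration between Segal spaces and $u\colon A\to T$ a spine or inner horn inclusion. Then $X_T\to X_A$ and $X_A\times_{Y_A}Y_T\to X_A$ are trivial Kan fibrations, so the Kan fibration $\langle u,p\rangle$ is trivial too.
\end{rem}

The \emph{colours} of a Segal space $X$ are the vertices of $X_\eta$. For a tuple of colours $c=(x_1,\dots,x_k;y)$, the \emph{multi-mapping space} $\map_X(c)$ is the fibre over $c$ of the Kan fibration $X_{C_k}\to X_{\partial C_k}=X_\eta^{k+1}$. The Segal condition provides composition maps between these spaces, which are associative, unital and natural in $X$ up to homotopy. The sets $\pi_0\map_X(c)$ therefore form an operad $\ho X$.

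\begin{defn}
A map $f\colon X\to Y$ of Segal spaces is
\begin{itemize}
\item[{\rm (i)}] \emph{homotopically fully faithful} if $\map_X(c)\to\map_Y(fc)$ is a weak equivalence for every $c$;
\item[{\rm (ii)}] a \emph{Dwyer--Kan equivalence} if in addition $\ho f$ is essentially surjective;
\item[{\rm (iii)}] an \emph{isofibration} if it is a Reedy fibration and $\ho f$ restricts to an isofibration between the categories of unary operations.
\end{itemize}
\end{defn}

\begin{rem}\label{rem:2of3}
Composition with a unary operation that is invertible in $\ho X$ is a homotopy equivalence of multi-mapping spaces. So whether $\map_X(c)\to\map_Y(fc)$ is a weak equivalence depends only on the isomorphism classes of the colours in $c$. It follows, as for equivalences of categories, that Dwyer--Kan equivalences satisfy 2-out-of-3.
\end{rem}

\subsection{Rows and complete equivalences}
The first lemma is essentially contained in \cite[Sections~4 and~6]{CM2}, and its simplicial version in \cite{JT}. We deduce it from Theorem~\ref{thm:CM2}.

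\begin{lem}\label{lem:rows}
Let $f\colon X\to Y$ be a map of dendroidal spaces.
\begin{itemize}
\item[{\rm (i)}] If every row of $f$ is an operadic equivalence, then $f$ is a complete equivalence.
\item[{\rm (ii)}] If $X$ and $Y$ are Reedy fibrant, then $f$ is a complete equivalence if and only if $f_{-,0}$ is an operadic equivalence.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{eq:rows}, the rows of a Reedy trivial fibration are trivial fibrations. After Reedy cofibrant replacement we may thus assume that $X$ and $Y$ are normal. Each $f_{-,n}$ is then a complete equivalence, because the inclusion of $\dset$ is left Quillen. Now $X$ is the geometric realization of the simplicial object $[n]\mapsto X_{-,n}$ in $\dspcss$. This object is Reedy cofibrant, since its latching maps are monomorphisms with normal target. The same holds for $Y$, so $f$ is a complete equivalence by the homotopy invariance of realization in a simplicial model category \cite[Corollary~18.4.13]{Hir}.

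(ii) Since $X_T\to X_{\partial T}$ lifts against a vertex $\Delta[0]\to\Delta[n]$, the corresponding map $X_{-,n}\to X_{-,0}$ is a trivial fibration. Its section $X_{-,0}\to X_{-,n}$ is thus an operadic equivalence, and the counit $X_{-,0}\to X$ is a complete equivalence by (i). The same holds for $Y$, so $f$ is a complete equivalence if and only if $f_{-,0}$ is one. Finally, the inclusion $\dset\to\dspcss$ preserves all weak equivalences by (i). Being a left Quillen equivalence, it reflects those between cofibrant objects \cite[Corollary~1.3.16]{Hov}, and hence all of them.
\end{proof}

\subsection{Isofibrations}
The next lemma adapts the argument of \cite[Lemma~2.14]{MN}.

\begin{lem}\label{lem:iso}
The zeroth row of a Segal space is a quasi-operad. A Reedy fibration $p\colon X\to Y$ between Segal spaces is an isofibration if and only if $p_{-,0}$ is an operadic fibration.
\end{lem}

\begin{proof}
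By Remark~\ref{rem:segal} the maps $\langle\lambda^e_T,p\rangle$ are surjective on vertices, so $p_{-,0}$ is an inner fibration. The case $Y=*$ gives the first claim. By Theorem~\ref{thm:CM1} it remains to identify $\tau i^*X_{-,0}$, naturally in $X$, with the category of unary operations of $\ho X$.

The two categories have the same objects. In both, morphisms are represented by vertices of $X_{[1]}$ and composites are witnessed by vertices of $X_{[2]}$. This gives a full functor from the first to the second. To see that it is faithful, let $h$ be an edge of $\map_X(x;y)$ from $\alpha$ to $\beta$. The triple $(d_0,d_1,d_2)=(\id_y,h,\alpha)$ is an edge of $X_{\partial[2]}$ starting at the boundary of the degenerate triangle $s_1\alpha$. Lift it along the Kan fibration $X_{[2]}\to X_{\partial[2]}$. The lift ends at a triangle of $X_{-,0}$ with boundary $(\id_y,\beta,\alpha)$, so $\alpha=\beta$ in $\tau i^*X_{-,0}$.
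\end{proof}

\subsection{Dwyer--Kan equivalences}
We now show that the rows also see the multi-mapping spaces.

\begin{lem}\label{lem:ff}
Let $p\colon X\to Y$ be a map of Segal spaces whose rows are all trivial fibrations. Then $p$ is homotopically fully faithful.
\end{lem}

\begin{proof}
Fix $k\geq 0$, and let $T_n$ be the tree obtained by grafting $C_k$ onto the leaf of $[n]$. Its edges are the leaves $a_1,\dots,a_k$ and $0,\dots,n$. A map $[n]\to[n']$ extends uniquely to a map $T_n\to T_{n'}$ fixing the $a_j$, so $T_\bullet$ is a cosimplicial tree with $T_0=C_k$. Given a dendroidal set $D$ and a tuple $c=(x_1,\dots,x_k;y)$ in $D_\eta$, define a simplicial set by
\[
H(D,c)_n=\{\,t\colon T_n\to D \mid t(a_j)=x_j\text{ for all $j$, and }t|_{[n]}\text{ is constant at }y\,\}.
\]
This is the familiar one-sided mapping space of \cite[Section~1.2.2]{HTT}, with $k$ inputs.

\emph{Step 1: a trivial fibration $q\colon D\to E$ induces a trivial Kan fibration $H(D,c)\to H(E,qc)$.} For $\sigma\subseteq\{0,\dots,n\}$, let $T_\sigma\subseteq T_n$ be the dendroidal subset of those dendrices whose edges all lie in $\{a_1,\dots,a_k\}\cup\sigma$. For nonempty $\sigma$ this is the corresponding cosimplicial face of $T_n$, and $T_\emptyset$ consists of the $k$ leaves. We have
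\[
T_\sigma\cap T_{\sigma'}=T_{\sigma\cap\sigma'}\qquad\text{and}\qquad \partial T_n=[n]\cup\bigcup_{\sigma\neq\{0,\dots,n\}}T_\sigma .
\]
The second formula is clear for $n=0$. For $n\geq1$ it holds because an elementary face of $T_n$ either removes the top vertex or omits one of the edges $0,\dots,n$. Hence a map $\partial\Delta[n]\to H(D,c)$ is the same as a map $\partial T_n\to D$ which sends $a_j$ to $x_j$ and is constant at $y$ on $[n]$. Lifting against $\partial_n$ thus reduces to lifting $q$ against $\partial_{T_n}$.

\emph{Step 2: comparison with $\map_X(c)$.} A tuple $c$ of colours of $X$ gives, by degeneracy, a tuple in every row. Consider the bisimplicial set
\[
B^X_{n,m}=H(X_{-,m},c)_n,\qquad\text{for which}\qquad B^X_{0,-}=\map_X(c).
\]
The restriction $B^X_{n,-}\to B^X_{0,-}$ to the top corolla of $T_n$ is a base change of the first of the two Kan fibrations
\[
X_{T_n}\longrightarrow X_{C_k}\times_{X_\eta}X_{[n]}\longrightarrow X_{C_k}\times_{X_\eta}X_{\spn{n}}=X_{\spn{T_n}},
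\]
namely along the map which pairs an operation with the constant simplex at $y$. The second fibration and the composite are trivial by the Segal condition, so the first is trivial too. The degeneracy $B^X_{0,-}\to B^X_{n,-}$ is a section of the restriction, and is therefore a weak equivalence. The same applies to $Y$ and $pc$.

A map of bisimplicial sets which is a levelwise weak equivalence in either direction induces a weak equivalence on diagonals \cite[Proposition~IV.1.7]{GJ}. In the commutative square
\[
\begin{array}{ccc}
\map_X(c)&\longrightarrow&\diag B^X\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\map_Y(pc)&\longrightarrow&\diag B^Y
\end{array}
\]
the horizontal maps are thus weak equivalences by Step~2, and the right-hand map is one by Step~1. Hence so is the left-hand map.
\end{proof}

\begin{prop}\label{prop:key}
For a Reedy fibration $p\colon X\to Y$ between Segal spaces, the following are equivalent:
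\begin{itemize}
\item[{\rm (a)}] $p_\eta$ is surjective, and $\mu_T(p)$ is a trivial Kan fibration for every $T\neq\eta$.
\item[{\rm (b)}] $p_{-,0}$ is a trivial fibration of dendroidal sets.
\item[{\rm (c)}] $p$ is an isofibration and a complete equivalence.
\item[{\rm (d)}] $p$ is an isofibration and a Dwyer--Kan equivalence.
\end{itemize}
\end{prop}

\begin{proof}
Conditions (b) and (c) are equivalent by Lemmas~\ref{lem:rows}(ii) and~\ref{lem:iso}, and (a) implies (b) by \eqref{eq:rows}.

Assume (b). Then $p$ is an isofibration and is surjective on colours. The Kan fibrations $\mu_T(p)$ are surjective on vertices, hence surjective, so all rows of $p$ are trivial fibrations by \eqref{eq:rows}. Lemma~\ref{lem:ff} now gives (d).

The implication from (d) to (a) is an induction on the number of vertices, as in \cite{MN,CG}. An essentially surjective isofibration of categories is surjective on objects, so the Kan fibration $p_\eta$ is surjective. Next, $\mu_{C_k}(p)$ is a map between Kan fibrations over $X_\eta^{k+1}$, given on fibres by the maps $\map_X(c)\to\map_Y(pc)$. It is therefore a weak equivalence. Suppose that $T$ has at least two vertices. The inclusion $u\colon\spn{T}\to\partial T$ is bijective on edges, so it is built from cells $\partial_S$ where $S\neq\eta$ has fewer vertices than $T$. By induction $\langle u,p\rangle$ is a trivial Kan fibration. In
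\[
X_T\xrightarrow{\ \mu_T(p)\ }X_{\partial T}\times_{Y_{\partial T}}Y_T\longrightarrow X_{\spn{T}}\times_{Y_{\spn{T}}}Y_T
\]
the second map is a base change of $\langle u,p\rangle$, and the composite is a weak equivalence by Remark~\ref{rem:segal}. So $\mu_T(p)$ is a weak equivalence.
\end{proof}

\section{Constructing the model structure}

We obtain $\dspop$ from $\dspcss$ by the following standard consequence of Smith's theorem.

\begin{lem}\label{lem:smith}
Let $\cI$ be a set of cofibrations in a combinatorial model category $\mathcal{M}$, and suppose that every $\cI$-fibration is a weak equivalence. Then the $\cI$-cofibrations and the weak equivalences of $\mathcal{M}$ are the cofibrations and weak equivalences of a cofibrantly generated model structure.
\end{lem}

\begin{proof}
Smith's theorem \cite[Theorem~1.7, Proposition~1.15]{Beke} gives this conclusion for a set $\cI$ and a class $\mathcal{W}$ of maps in a locally presentable category under three conditions:
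\begin{itemize}
\item[(1)] $\mathcal{W}$ satisfies 2-out-of-3, is closed under retracts, and is accessible and accessibly embedded in the category of arrows;
\item[(2)] $\mathcal{W}$ contains the $\cI$-fibrations;
\item[(3)] the $\cI$-cofibrations in $\mathcal{W}$ are closed under pushout and transfinite composition.
\end{itemize}
Condition (1) holds for the weak equivalences of any combinatorial model category \cite[Theorem~4.1]{Ros}, and (2) is assumed. The class in (3) is the intersection of two saturated classes, the $\cI$-cofibrations and the trivial cofibrations of $\mathcal{M}$.
\end{proof}

\subsection{Generating cofibrations}

\begin{defn}
The set $\cI$ consists of the maps $\partial_T\boxdot\partial_n$ with $T\neq\eta$ and $n\geq 0$, the maps $\eta\cdot\lambda^j_n$, and the map $\emptyset\to\eta$.
\end{defn}

By adjunction, $p$ is an $\cI$-fibration if and only if $p_\eta$ is a surjective Kan fibration and $\mu_T(p)$ is a trivial Kan fibration for all $T\neq\eta$. Between Segal spaces, these are the maps of Proposition~\ref{prop:key}.

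\begin{prop}\label{prop:exist}
There is a cofibrantly generated model structure $\dspop$ whose cofibrations are the $\cI$-cofibrations and whose weak equivalences are the complete equivalences.
\end{prop}

\begin{proof}
The maps in $\cI$ are normal monomorphisms. All matching maps of an $\cI$-fibration are surjective, so its rows are trivial fibrations by \eqref{eq:rows}, and it is a complete equivalence by Lemma~\ref{lem:rows}(i). Apply Lemma~\ref{lem:smith} to $\dspcss$.
\end{proof}

As in \cite{CG}, call a monomorphism of simplicial sets $K\to L$ an \emph{extension by a set} if it extends to a weak equivalence $K\amalg R\to L$ for some set $R$. Equivalently, $K$ maps by a weak equivalence to the union of the components of $L$ that it meets, and the other components are weakly contractible. The second description shows that the property passes from $L$ to any retract of $L$ under $K$.

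\begin{prop}\label{prop:cof}
A map $f\colon A\to B$ is an $\cI$-cofibration if and only if it is a normal monomorphism and $f_\eta$ is an extension by a set.
\end{prop}

\begin{proof}
We first claim that a map $g\colon K\to L$ is an extension by a set if and only if it lifts against all surjective Kan fibrations. Suppose that $g$ is an extension by a set. The points of $R$ lie in distinct components of $L$ which do not meet $K$, so $K\amalg R\to L$ is injective, and hence anodyne. Both this map and $K\to K\amalg R$ lift against surjective Kan fibrations. Conversely, factor $K\amalg L_0\to L$ as an anodyne map $K\amalg L_0\to Z$ followed by a Kan fibration $Z\to L$, which is necessarily surjective. If $g$ lifts against it, then $L$ is a retract of $Z$ under $K$. Since $K\to Z$ is an extension by a set, so is $g$.

The normal monomorphisms $f$ for which $f_\eta$ has this lifting property form a saturated class containing $\cI$. This proves one implication. For the other, factor $f$ as
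\[
A\longrightarrow A\amalg_{\eta\cdot A_\eta}\eta\cdot B_\eta\longrightarrow B.
\]
The first map is a pushout of $\eta\cdot f_\eta$, which lifts against $\cI$-fibrations by the claim. The second is the inclusion of the subobject generated by $A$ and $B_\eta$. It is normal and bijective at $\eta$, so its skeletal filtration only involves cells $\partial_T\boxdot\partial_n$ with $T\neq\eta$.
\end{proof}

\subsection{Generating anodyne extensions}

\begin{defn}
The set $\cJ$ consists of all the maps $\partial_T\boxdot\lambda^j_n$, all the maps $\lambda^e_T\boxdot\partial_n$, and a set of generating trivial cofibrations of $\dset$.
\end{defn}

These maps are trivial cofibrations of $\dspcss$ by Theorem~\ref{thm:CM2}. At $\eta$, each of them is an isomorphism, a horn inclusion or an injection of sets. By Proposition~\ref{prop:cof} they are therefore trivial cofibrations of $\dspop$. By Remark~\ref{rem:segal} and Lemma~\ref{lem:iso}, the map $X\to *$ is a $\cJ$-fibration exactly when $X$ is a Segal space, and the $\cJ$-fibrations between Segal spaces are exactly the isofibrations.

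\begin{prop}\label{prop:fib}
A map $p\colon X\to Y$ whose target is a Segal space is a fibration of $\dspop$ if and only if it is a $\cJ$-fibration. Consequently, the fibrant objects are the Segal spaces, and the fibrations between them are the isofibrations.
\end{prop}

\begin{proof}
Every fibration is a $\cJ$-fibration. For the converse we apply the usual retract argument twice. Factor a $\cJ$-fibration $p$ as a trivial cofibration $j\colon X\to Z$ followed by a fibration $q\colon Z\to Y$. Then factor $j$ as a $\cJ$-cofibration $j'\colon X\to Z'$ followed by a $\cJ$-fibration $r\colon Z'\to Z$. Both $Z$ and $Z'$ are Segal spaces, so $r$ is an isofibration, and $r$ is a complete equivalence by 2-out-of-3. By Proposition~\ref{prop:key} it is an $\cI$-fibration. Hence $j$ lifts against $r$ and is a retract of $j'$. It follows that $j$ lifts against $p$, so $p$ is a retract of the fibration $q$.
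\end{proof}

\subsection{Weak equivalences}

\begin{prop}\label{prop:DK}
A map $f\colon X\to Y$ of Segal spaces is a complete equivalence if and only if it is a Dwyer--Kan equivalence.
\end{prop}

\begin{proof}
We use Brown's factorization. In $\dspop$, factor $(\id,f)\colon X\to X\times Y$ as a trivial cofibration $s\colon X\to P$ followed by a fibration $(r,q)\colon P\to X\times Y$. By Proposition~\ref{prop:fib}, $r$ and $q$ are isofibrations of Segal spaces, and for such maps the two kinds of equivalence agree by Proposition~\ref{prop:key}. Since $rs=\id$, the map $r$ is an equivalence of both kinds, and hence so is $s$ by Remark~\ref{rem:2of3}. Thus $f=qs$ is an equivalence of either kind if and only if $q$ is.
\end{proof}

Propositions~\ref{prop:exist}, \ref{prop:cof}, \ref{prop:fib} and~\ref{prop:DK} establish the existence of the model structure and properties (i)--(iv) of Theorem~\ref{thm:main}.

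\section{Comparison with other model structures}

\subsection{Dendroidal sets and complete dendroidal Segal spaces}
The following result finishes the proof of Theorem~\ref{thm:main}.

\begin{thm}
The inclusion $\dset\to\dspop$ and the identity $\dspop\to\dspcss$ are left Quillen equivalences. Moreover, $\dspop$ is left proper.
\end{thm}

\begin{proof}
The model structure $\dspop$ has the same weak equivalences as $\dspcss$ and fewer cofibrations. So the identity is a left Quillen equivalence, and $\dspop$ inherits left properness. The inclusion of $\dset$ sends each $\partial_T$ to a member of $\cI$, and it preserves weak equivalences by Lemma~\ref{lem:rows}(i). It is thus left Quillen, and it is a Quillen equivalence by Theorem~\ref{thm:CM2} and 2-out-of-3.
\end{proof}

\subsection{Simplicial Segal spaces}
We end with the two remaining assertions of \cite[Theorem~4.1]{CG}, on which nothing above depends. Identify simplicial spaces with the dendroidal spaces which map to the subterminal object $\eta$, that is, those which are empty at every nonlinear tree. The cofibrations of $\sspcat$ are the monomorphisms which are extensions by a set in degree zero, and its fibrant objects are the simplicial Segal spaces \cite{MN}.

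\begin{prop}
The slice of $\dspop$ over $\eta$ is $\sspcat$.
\end{prop}

\begin{proof}
A model structure is determined by its cofibrations and fibrant objects \cite[Proposition~E.1.10]{Joy}. The cofibrations agree by Proposition~\ref{prop:cof}. Since $\eta$ is a Segal space and $X\to\eta$ is a base change of $X\to *$, an object $X$ is fibrant in the slice if and only if it is a dendroidal Segal space. At a nonlinear tree $T$ the Reedy and Segal conditions are vacuous, because $X_T$ and $X_{\spn{T}}$ are empty. So the fibrant objects agree as well.
\end{proof}

The last assertion is about the tensor product $\otimes$ of dendroidal sets, extended row by row to dendroidal spaces. It preserves colimits and simplicial tensors in each variable, and $(X\otimes M)_\eta=X_\eta\times M_\eta$. Write $\boxtimes$ for its pushout product and $\boxc$ for the cartesian one. For simplicial spaces $M$ and $N$ there is an associator $X\otimes(M\times N)\to(X\otimes M)\otimes N$, which is bijective at $\eta$. Given a map $f$ of dendroidal spaces and maps $g,h$ of simplicial spaces, it defines a commutative square from $f\boxtimes(g\boxc h)$ to $(f\boxtimes g)\boxtimes h$. Let $\phi_{f,g,h}$ be the pushout corner map of this square. \emph{Homotopical enrichment} \cite[Definition~3.5.4]{HHM} means that for all cofibrations $f,g,h$:
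\begin{itemize}
\item[(E1)] $f\boxtimes g$ is a cofibration, which is trivial if $f$ or $g$ is;
\item[(E2)] $\phi_{f,g,h}$ is a trivial cofibration.
\end{itemize}
The corresponding statements hold for $\dset$ over its slice $\dset_{/\eta}$, the Joyal model structure, by \cite[Proposition~9.28]{HM} and \cite[Lemma~3.8.1]{HHM}. We reduce to them by separating the two directions, as is done in \cite{CG}.

\begin{prop}
The model category $\dspop$ is homotopically enriched over $\sspcat$.
\end{prop}

\begin{proof}
Let $\cI'\subset\cI$ and $\cJ'\subset\cJ$ consist of the maps lying over $\eta$. A map of simplicial spaces lifts vacuously against the other members of $\cI$ and $\cJ$. So $\cI'$ generates the cofibrations of $\sspcat$, and Proposition~\ref{prop:fib} holds in $\sspcat$ with $\cJ'$ in place of $\cJ$.

Every member of $\cI\cup\cJ$ has the form $u\boxdot v$, with $u$ a cofibration of $\dset$ and $v$ a monomorphism of simplicial sets. For members of $\cJ$, either $u$ is an operadic equivalence or $v$ is anodyne. For $f=u\boxdot v$, $g=u'\boxdot v'$ and $h=u''\boxdot v''$ we have
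\begin{equation}\label{eq:sep}
f\boxtimes g\cong(u\boxtimes u')\boxdot(v\boxc v'),\qquad \phi_{f,g,h}\cong\phi_{u,u',u''}\boxdot(v\boxc v'\boxc v'').
\end{equation}
Let $f\in\cI$ and $g,h\in\cI'$. By \eqref{eq:sep} and Theorem~\ref{thm:CM2}, $f\boxtimes g$ is a normal monomorphism and $\phi_{f,g,h}$ is a trivial cofibration of $\dspcss$. At $\eta$, the former is $f_\eta\boxc g_\eta$, which is either anodyne or $\emptyset\to\Delta[0]$, and the latter is an isomorphism. Proposition~\ref{prop:cof} and saturation in each variable now give (E2) and the first half of (E1). In the same way, \eqref{eq:sep} shows that the cofibration $f\boxtimes g$ is trivial when $f\in\cJ$ and $g$ is a cofibration, or when $f$ is a cofibration and $g\in\cJ'$.

Now let $f$ be any trivial cofibration, and let $g\colon M\to N$ be in $\cI'$; note that $M$ is cofibrant. Write $(-)^M$ for the right adjoint of $-\otimes M$. If $p\colon X\to Y$ is a fibration between fibrant objects, the previous paragraph shows that the three maps
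\[
X^N\longrightarrow X^M\times_{Y^M}Y^N\longrightarrow X^M\longrightarrow *
\]
are $\cJ$-fibrations. The first is then a fibration by Proposition~\ref{prop:fib}, so $f\boxtimes g$ lifts against $p$. A cofibration which lifts against all fibrations between fibrant objects is trivial \cite[Lemma~7.14]{JT}. Hence $f\boxtimes g$ is trivial, and by saturation this holds for every cofibration $g$. The case where $g$ is trivial is symmetric: take $f\colon A\to B$ in $\cI$, and use $\cJ'$ and the right adjoints of $A\otimes-$ and $B\otimes-$ with values in simplicial spaces.
\end{proof}

\end{document}
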